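# Near-optimal local broadcast in the gossip model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the gossip model, each vertex of an unknown graph may call one neighbor per round. How long does it take for every vertex to exchange a rumor with all of its neighbors? The best known upper bound has been $O(\log^2 n)$ (Haeupler, 2013), against a lower bound of $\Omega(\log n/\log\log n)$. We give a randomized protocol that takes $O(\log n\,(\log\log n)^3)$ rounds. This settles the question up to a factor $\mathrm{poly}(\log\log n)$.

We also exchange rumors up to distance $k$ in $(k+\log n)(\log n)^{o(1)}$ rounds, and in $O_\varepsilon(k\log\log n+\log^{1+\varepsilon}n)$ rounds. Taking $k$ to be the diameter gives the same bounds for global rumor spreading. Our starting point is the distributed random ranking of Chen and Pandurangan.

## 1. Introduction

**Model.** We use the GOSSIP model of [4, 8]. The network is an unknown simple graph $G$ on $n$ vertices. Each vertex knows its own identifier and those of its neighbors, and has private random bits. In each synchronous round, every vertex may call one neighbor, and the two exchange messages of unbounded size. A vertex may receive any number of calls. We assume that a polynomial upper bound on $n$ is known.

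In *$k$-local broadcast*, every vertex has a rumor and must learn all rumors within distance $k$. This is the task of simulating $k$ rounds of the LOCAL model, in which a vertex talks to all its neighbors at once. The case $k=1$ is *neighbor exchange*. When $k$ is the diameter $D$, the task is global rumor spreading.

**Previous results.**

- Censor-Hillel, Haeupler, Kelner and Maymounkov [4] solved neighbor exchange in $O(\log^3 n)$ rounds. Using this to simulate spanner constructions, they obtained $O(k+\mathrm{polylog}\,n)$ for general $k$.
- Haeupler [8] gave a deterministic protocol with $O(k\log n+\log^2 n)$ rounds. He noted that $O(\log^{2-\varepsilon}n)$ rounds for $k=\log n$, even with randomization, would require better spanners than were then known.

The 2026 paper [6] still lists these as the bounds for general graphs with unbounded messages. To our knowledge, no $o(\log^2 n)$ bound was known for any $k\ge1$.

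The lower bound comes from sparse spanners and girth, as observed in [4]. Let $T$ be a small constant multiple of $\log n/\log\log n$. Take a random graph of average degree $8T$ and delete an edge from each short cycle. This gives a graph with more than $nT$ edges and girth greater than $T+1$. In $T$ rounds some edge is never used, and its ends cannot hear from each other. Together with the example of a path, this gives the lower bound $\Omega(k+\log n/\log\log n)$ for $1\le k<n$.

**New results.** Write $L=\lceil\log\log n\rceil$, with logarithms in base 2. Both theorems hold with probability at least $1-n^{-c}$, for any fixed $c\ge 1$.

> **Theorem 1.** Neighbor exchange can be solved on every graph in $O(L^3\log n)$ rounds.

> **Theorem 2.** For every integer $B$ with $30\le B\le\log n$, $k$-local broadcast can be solved on every graph in
> $$O\big(B^2Lk+B^5L^5(\log n)^{1+6/\log B}\big)$$
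> rounds. In particular, taking $B$ constant or $B=2^{\lceil\sqrt L\rceil}$ gives the bounds
> $$O_\varepsilon(k\log\log n+\log^{1+\varepsilon}n)\qquad\text{and}\qquad (k+\log n)\,2^{O(\sqrt{\log\log n})}.$$

Thus the randomized complexity of $k$-local broadcast is $(k+\log n)(\log n)^{\pm o(1)}$ for all $1\le k<n$. On graphs of logarithmic diameter, the time for global rumor spreading drops from $O(\log^2n)$ to $\log^{1+o(1)}n$.

**Ideas and credit.** Chen and Pandurangan [5] introduced *distributed random ranking* to compute aggregates. Vertices draw random ranks and attach to higher-ranked vertices that they can see. This leaves few roots, and the roots then gossip through the members of their trees.

We apply this idea at every scale. Suppose that every unfinished vertex can reach $s$ vertices. If many of these sets have a small union, random ranking attaches their owners to few roots. Gossip among few roots resolves almost all edges between their trees. The unresolved edges must therefore lead to new territory. This lets us nearly square $s$ at each scale, whereas an iteration of [8] doubles it.

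We also use Haeupler's doubling argument [8] as a base case, reversal of calls [4], greedy spanners [1], and a union bound in the style of filtering [7, 10]. Squaring of cluster sizes was used for gossip on complete graphs in [9]. Theorem 2 uses the sampling hierarchies of Baswana–Sen [2] and Thorup–Zwick [11]. Its trade-off is analogous to that of the spanners of Ben-Levy and Parter [3].

## 2. Schedules

From now on, $n$ is a known upper bound on the number of vertices, so we may assume it is large. Put $\Lambda=\lceil C\log n\rceil$ for a large constant $C=C(c)$.

A probability is *negligible* if it is at most $n^{O(1)}e^{-\Lambda/4}$, with an absolute constant in the exponent of $n$. We choose $C$ so that all such probabilities below are at most $n^{-2c-2}$. "Whp" means "except with negligible probability".

For a subgraph $F$, let $V(F)$ be its set of *non-isolated* vertices. Each vertex always knows its incident edges in the subgraphs we construct. To *mark with probability $p$* means to draw fresh independent ranks in $[0,1]$ and mark the vertices of rank at least $1-p$. Every subroutine is padded to a fixed duration, so the vertices stay synchronized.

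A *schedule* $U$ on $F$ is a sequence of $|U|$ rounds of calls along edges of $F$, with at most one call per vertex per round. Each vertex stores its own calls, so a schedule can be replayed.

We say that $U$ *connects $x$ to $y$* if a token starting at $x$ reaches $y$ when $U$ is run and all tokens are retained and forwarded. Let $U(x)$ be the set of such $y$. It contains $x$.

We write $UU'$ for $U$ followed by $U'$, and $\overline U$ for $U$ with its rounds reversed. Calls are bidirectional, so:

- $U$ connects $x$ to $y$ if and only if $\overline U$ connects $y$ to $x$;
- $U\overline U$ connects $x$ to $y$ if and only if $U(x)\cap U(y)\neq\emptyset$.

Suppose $P=\overline P$. To *prune $F$ with $P$*, run $P$ with fresh tokens carrying identifiers and rumors, and delete every edge of $F$ whose ends are connected by $P$. Both ends of a deleted edge know that it was deleted, and they have exchanged rumors. Deleted edges remain available for calls.

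**Lemma 3 (doubling, after [8]).** Given $F$ and $h\geq1$, in $h(h+1)$ rounds we can prune $F$ to a graph $F'$ and construct a schedule $U$ on $F$ of length $h$ such that:

1. $|U(v)|\ge2^h$ for all $v\in V(F')$;
2. $U\overline U$ connects the ends of every deleted edge.

*Proof.* Start with $F_0=F$ and the empty schedule $U_0$. Let $M_t$ be a round in which each vertex of $V(F_t)$ calls an arbitrary $F_t$-neighbor. Put $U_{t+1}=M_tU_t$, and prune $F_t$ with $U_{t+1}\overline{U_{t+1}}$ to get $F_{t+1}$.

The ends of each edge of $F_t$ have disjoint $U_t$-sets. If $v$ calls $u$ in $M_t$, then $U_{t+1}(v)\supseteq U_t(v)\cup U_t(u)$. This gives (1) by induction, with $U=U_h$ and $F'=F_h$. Statement (2) holds because $U_t(v)\subseteq U_h(v)$ for $t\le h$. ∎

## 3. Neighbor exchange

### 3.1 Three lemmas

The first lemma is a form of the bound in [5] on the number of trees, for arbitrary sets of visible vertices.

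**Lemma 4 (ranking).** Let $(K_y)_{y\in Y}$ be a nonempty family of at most $n$ sets, each of size at least $s$, with union $Z$. Then some set of size at most $\Lambda|Z|/s$ meets every $K_y$.

*Proof.* If $s\le\ln n$, take $Z$. Otherwise give the elements of $Z$ independent uniform ranks in $[0,1]$. Attach each $y$ to the highest-ranked element of $K_y$, its *root*.

Put $p=(\ln n)/s$. The expected number of roots of rank at least $1-p$ is at most $p|Z|$. The expected number of other roots is at most $n(1-p)^s\le1\le|Z|/s$. So for some ranking, the set of roots is small enough. ∎

Given a schedule $U$ and a vertex set $S$, put
$$V_S=\{x:U(x)\cap S\ne\emptyset\}.$$
These are the vertices that can attach to a root in $S$.

A *cleanup of $F$ using $U$* is the following operation. Let $M$ be a round in which each vertex of $V(F)$ independently calls a uniformly random $F$-neighbor. Put $W=U\overline U$, and prune $F$ with
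$$(WM)^{2L}W.$$
The same $M$ is used in all repetitions. This implements gossip among the roots for all possible root sets at once.

**Lemma 5 (cleanup).** Fix $F$ and $U$, and let $F^-$ be the result of a cleanup. Whp, every nonempty vertex set $S$ satisfies
$$\sum_{x\in V_S\cap V(F)}\frac{|N_{F^-}(x)\cap V_S|}{\deg_F(x)}\le\Lambda|S|^{1+1/L}.\tag{1}$$

*Proof.* For each $S$, fix a root $\varphi(x)\in U(x)\cap S$ for each $x\in V_S$, independently of $M$. The schedule $W$ connects any two vertices with the same root.

Put $\sigma=|S|$. Let $T$ be a graph on $S$ with at most $2\sigma^{1+1/L}$ edges. Let $E_{S,T}$ be the set of ordered pairs $(x,y)$ such that
$$x,y\in V_S,\qquad xy\in F,\qquad \mathrm{dist}_T(\varphi(x),\varphi(y))>2L-1.$$
Give $(x,y)$ the weight $1/\deg_F(x)$. If $E_{S,T}$ has total weight $\mu$, then the probability that none of its pairs is a call of $M$ is at most $e^{-\mu}$.

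There are at most $n^{5\sigma^{1+1/L}}$ choices of $(S,T)$ with $|S|=\sigma$. A union bound shows that, except with probability $\sum_{\sigma\ge1}(n^5e^{-\Lambda})^\sigma$, every $E_{S,T}$ containing no call has weight at most $\Lambda\sigma^{1+1/L}$. Assume this holds.

Given $S$, let $\Gamma$ be the graph on $S$ that joins distinct roots $\varphi(x),\varphi(y)$ whenever $x,y\in V_S$ and $x$ calls $y$ in $M$. By [1], every graph on $\sigma$ vertices has a subgraph with at most $\sigma^{1+1/L}+\sigma$ edges in which the ends of each original edge are at distance at most $2L-1$. Let $T$ be such a subgraph of $\Gamma$. Then $E_{S,T}$ contains no call.

If $\varphi(x)$ and $\varphi(y)$ are within distance $2L-1$ in $T$, then $(WM)^{2L}W$ connects $x$ to $y$. Hence every pair counted in (1) lies in $E_{S,T}$, and (1) follows. ∎

A vertex that loses many edges in cleanups needs separate treatment. It can coordinate with its former neighbors, and this yields a very short schedule.

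**Lemma 6 (hubs).** Let $q\ge\Lambda$ and $d=\lceil16q^2\Lambda\rceil$. Suppose each vertex $x$ of a set $X$ has a list of $d$ neighbors. After two message exchanges between each $x$ and its list, we obtain a three-round schedule $H$ such that whp $|H(x)|\ge q$ for all $x\in X$.

*Proof.* Call a vertex *popular* if it is on at least $4q\Lambda$ lists. Mark vertices with probability $\Lambda/d$. The first exchange tells each vertex who lists it. The second tells each $x$ which of its listed vertices are popular and which are marked.

In round 1 of $H$, every unpopular listed vertex calls a uniformly random vertex that lists it. Every $x$ that lists a marked popular vertex chooses one uniformly, and calls it in rounds 2 and 3.

Suppose at least half of the list of $x$ is unpopular. The number of vertices calling $x$ in round 1 is a sum of independent indicators with mean at least $d/(8q\Lambda)\ge2q$. By Chernoff's bound, it is at least $q$ except with probability $e^{-q/4}$.

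For the remaining vertices, note that whp every list has at most $2\Lambda$ marked vertices, and every list that is at least half popular has a marked popular vertex. Condition on such a marking. Each marked popular vertex is chosen independently by each vertex listing it, with probability at least $1/(2\Lambda)$. Its expected number of callers is at least $2q$, so whp it has at least $q$. Rounds 2 and 3 connect all these callers to one another. ∎

### 3.2 The recursion

Put $h=\lceil12\log\Lambda\rceil=O(L)$, and define
$$s_0=2^h,\qquad s_{j+1}=s_j^{\,2-2/L}/\Lambda^3 .$$
Since $2-2/L\ge3/2$, we have
$$\log s_{j+1}-6\log\Lambda\ge(2-2/L)(\log s_j-6\log\Lambda).$$
Using $(1-1/L)^L\ge1/4$, we get
$$\log s_j\ge6\log\Lambda+2^jh/8\qquad(0\le j\le L).\tag{2}$$
In particular, $s_j\ge\Lambda^6$ and $s_L>n$.

The procedure $\mathrm{Grow}_j(F)$ prunes $F$ and returns the remaining graph together with a schedule on $F$. The procedure $\mathrm{Grow}_0$ is Lemma 3.

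**Procedure $\mathrm{Grow}_{j+1}(F)$.** Put $s=s_j$ and $m=5L$.

1. Compute $(F_0,U)=\mathrm{Grow}_j(F)$.
2. For $i=1,\dots,m$, obtain $F_i$ by a fresh cleanup of $F_{i-1}$ using $U$.
3. Call $x\in V(F_m)$ *stable* if $\deg_{F_i}(x)\ge s^{-1/L}\deg_{F_{i-1}}(x)$ for some $i$, and let $i(x)$ be the first such $i$. Apply Lemma 6, with $q=s^2$, to the unstable vertices of $V(F_m)$. Each lists neighbors that it lost in Step 2. Let $H$ be the resulting schedule.
4. Compute $(F',U')=\mathrm{Grow}_j(F_m)$.
5. Let $M^*$ be a round in which each stable $x$ calls a uniformly random neighbor in $F_{i(x)}$, using fresh independent randomness. Return $F'$ and the schedule $U'HM^*U$.

Step 3 is well defined. An unstable vertex has $\deg_{F_0}(x)>s^5\deg_{F_m}(x)$, so it lost more than $s^5-1\ge\lceil16s^4\Lambda\rceil$ neighbors. Each of the two exchanges in Lemma 6 is performed by replaying the schedules of Step 2.

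**Lemma 7.** For $j\le L$, whp the output $(F',U^{\rm out})$ of $\mathrm{Grow}_j(F)$ satisfies $|U^{\rm out}(v)|\ge s_j$ for every $v\in V(F')$.

*Proof.* The case $j=0$ is Lemma 3. The recursion has $O(\log n)$ invocations in total, so it suffices to show that each adds a negligible failure probability.

Consider $\mathrm{Grow}_{j+1}$. Condition on Steps 1–4. Assume that both recursive calls succeed and that the conclusions of Lemmas 5 and 6 hold. Only $M^*$ remains random.

Fix $v\in V(F')$ and put $X=U'(v)$. Then $|X|\ge s$. Also $X\subseteq V(F_m)$, because $U'$ is a schedule on $F_m$. If some $x\in X$ is unstable, then
$$|U^{\rm out}(v)|\ge|H(x)|\ge s^2\ge s_{j+1}.$$

Otherwise, there are an index $i$ and a set $X'\subseteq X$ with $i(x)=i$ for all $x\in X'$, and with
$$|X'|\ge s/(5L)\ge2s/\Lambda.$$
Let $Y$ consist of $X'$ and the vertices that $X'$ calls in $M^*$. Put $\sigma=s^{1-2/L}/\Lambda^2$.

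*Claim. Whp, no set $S$ with $|S|\le\sigma$ has $Y\subseteq V_S$.*

Fix a set $S$ with $|S|\le\sigma$ and $X'\subseteq V_S$. A vertex $x\in X'$ calls into $V_S$ with probability
$$q_x=\frac{|N_{F_i}(x)\cap V_S|}{\deg_{F_i}(x)}.$$
By stability and by (1) for the $i$th cleanup,
$$\sum_{x\in X'}q_x\le s^{1/L}\Lambda\sigma^{1+1/L}\le s/\Lambda\le|X'|/2.$$
By independence and the AM–GM inequality,
$$\Pr[Y\subseteq V_S]=\prod_{x\in X'}q_x\le2^{-|X'|}\le2^{-2s/\Lambda}.$$
There are at most $n^\sigma\le2^{s/\Lambda}$ nonempty sets of size at most $\sigma$. The total failure probability is at most $2^{-s/\Lambda}$, which is negligible. This proves the claim.

Every $y\in Y$ lies in $V(F_0)$, so $|U(y)|\ge s$. The set $Z=\bigcup_{y\in Y}U(y)$ is contained in $U^{\rm out}(v)$. Lemma 4 gives a set $S$ with $Y\subseteq V_S$ and $|S|\le\Lambda|Z|/s$. By the claim, $|S|>\sigma$. Hence
$$|U^{\rm out}(v)|\ge|Z|>s\sigma/\Lambda=s_{j+1}.$$
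A union bound over $v$ finishes the proof. ∎

**Proposition 8.** Given $F$ and $s\ge\Lambda$, in $O(L^3\log s)$ rounds we can prune $F$ to $F'$ and construct a schedule $U$ on $F$ of length $O(\log s)$ such that whp $|U(v)|\ge s$ for all $v\in V(F')$.

*Proof.* Let $\lambda_j$ be the length of the schedule returned by $\mathrm{Grow}_j$, and let $T_j$ be its running time. We have $\lambda_0=h$ and $\lambda_{j+1}=2\lambda_j+4$, so $\lambda_j=O(2^jh)$.

Steps 2 and 3 run $O(L)$ schedules of length $O(L\lambda_j)$, and Step 5 needs no communication. Thus
$$T_0=h(h+1),\qquad T_{j+1}\le2T_j+O(L^2\lambda_j).$$
It follows that $T_j=O(2^jhL^3)$ for $j\le L$.

Take the least $j\le L$ with $2^jh/8\ge\log s$, or $j=L$ if there is none. Then $2^jh=O(\log s)$. In the first case, apply (2) and Lemma 7. In the second case $s_L>n$, so whp $V(F')$ is empty. ∎

**Proof of Theorem 1.** Apply Proposition 8 to $G$ with $s=2n$. No set $U(v)$ has $2n$ vertices, so whp every edge has been pruned. The ends of every pruned edge have exchanged rumors. ∎

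## 4. Broadcast to distance $k$

Repeating Theorem 1 would multiply its cost by $k$. Instead, we construct a schedule that carries information over a distance $\rho$ in $O(B^2L\rho)$ rounds, where $\rho$ is slightly larger than $\log n$.

### 4.1 Scales and forests

Let $J$ be the largest integer with $(n^{2c+2})^{B^{-J}}\ge\Lambda^{48}$. For $0\le j\le J$, define
$$w_j=(n^{2c+2})^{B^{j-J}},\qquad u_j=\sqrt{w_j},\qquad \rho_j=(30B)^j\,(\lfloor\log w_0\rfloor+1).$$
Also put $\rho_{-1}=1$. Then $w_{j+1}=w_j^B$ and $\Lambda^{48}\le w_0<\Lambda^{48B}$. For large $n$, it follows that
$$\rho_0=O(BL),\qquad \log w_j\le\rho_j,\qquad B^J\le\log n,\qquad \rho_J=O(30^J\log n).$$
In particular $\rho_J=O(\log^2n)$, and so
$$5B(\rho_J+1)\le\Lambda^4.\tag{3}$$

To *flood* a rooted forest of depth at most $r$, let every non-root call its parent for $2r$ rounds. This connects any two vertices in the same tree.

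**Lemma 9.** Suppose that some vertices are roots, and that each vertex of a set $X$ knows a walk of length at most $r$ to a root. In $r$ rounds we can build a forest of depth at most $r$ that has these roots and contains $X$.

*Proof.* Each vertex stores the shortest walk to a root that it has been given, and replaces it only by a strictly shorter one. Roots store the empty walk. For $d=r,\dots,1$, each vertex whose stored walk has length $d$ calls the next vertex of that walk and hands it the remainder.

At the end, a vertex takes as its parent the next vertex of its stored walk. A final walk of length $d$ was already stored when step $d$ began. So the parent stores a walk of length at most $d-1$. ∎

### 4.2 Short schedules from local knowledge

Write $\mathrm{Ball}_F(v,r)$ for the set of vertices within distance $r$ of $v$ in $F$.

**Lemma 10.** Suppose every ball of radius $\rho_j$ in $F$ has at most $w_j$ vertices. In $O(\rho_j+\rho_0^2)$ rounds of the LOCAL model, we can compute a schedule on $F$ of length $O(B^2L)\rho_j$ that whp connects all pairs at distance at most $\rho_j$.

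*Proof.* We construct a schedule of length at most $\alpha_j\rho_j$, where $\alpha_0=2\rho_0$ and $\alpha_{j+1}=\alpha_j+O(B^2)$. This suffices because $J\le L$.

For $j=0$, apply Lemma 3 with $h=\rho_0$. Each $U(v)$ lies in a ball of size at most $w_0<2^h$, so all edges are deleted. Use the schedule $(U\overline U)^{\rho_0}$.

For the step from $j$ to $j+1$, put $\rho=\rho_j$, $w=w_j$ and $p=w^{-1/4}$. Let $A_0=V(F)$, and obtain $A_{t+1}$ by marking the vertices of $A_t$ with probability $p$. Let $t(x)$ be the least $t\geq 0$ such that
$$|\mathrm{Ball}_F(x,6(t+1)\rho)\cap A_t|\le\Lambda/p.\tag{4}$$
Whp the following two facts hold for all $x$.

- We have $t(x)\le4B$. Indeed, for $t=4B$ the ball in (4) has radius at most $\rho_{j+1}$. It contains at most $w^Bp^{4B}=1$ vertex of $A_t$ in expectation.
- Some vertex of $A_{t(x)}$ is within distance $6t(x)\rho$ of $x$. This is trivial if $t(x)=0$. Otherwise that ball contains more than $\Lambda/p$ vertices of $A_{t(x)-1}$. For fixed $x$ and $t$, the probability that such a set has no marked vertex is at most $e^{-\Lambda}$.

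For each $t\le4B$, build a breadth-first forest from $A_t$ to depth $(6t+1)\rho$. Let $\varphi_t$ be its root map. Give each ordered pair $(x,y)$ at distance at most $\rho$ the label
$$(t,\varphi_t(x),\varphi_t(y)),\qquad\text{where }t=t(x).$$
Both roots exist by the facts above. For each label, choose one pair with that label and a shortest path joining it. Let $F'$ be the union of the chosen paths. All this takes $O(\rho_{j+1})$ LOCAL rounds.

Consider the chosen paths that meet $\mathrm{Ball}_{F'}(z,\rho)$ and whose labels begin with a given $t$. Their ends are within distance $2\rho$ of $z$. Let $x_0$ be the first end of one of them. All roots in their labels are within distance $(6t+5)\rho$ of $x_0$. By (4) for $x_0$, there are at most $(\Lambda/p)^2$ such paths. Using (3),
$$|\mathrm{Ball}_{F'}(z,\rho)|\le(4B+1)(\rho+1)\Lambda^2\sqrt w\le\Lambda^6\sqrt w\le w.$$
So induction gives a schedule $Q'$ for $F'$.

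Let $P$ flood the $4B+1$ forests in turn. Its length is $O(B^2\rho)$. If $(x',y')$ is the pair chosen for the label of $(x,y)$, then $PQ'P$ connects $x$ to $y$ through $x'$ and $y'$. Repeating $PQ'P$ a total of $30B$ times covers distance $\rho_{j+1}$, with the claimed length. ∎

### 4.3 Acquiring the local knowledge

Lemma 10 needs LOCAL rounds, which are what we are trying to simulate. We break this circularity by induction on both distance and volume. At intermediate stages, a vertex may attach to one of a few roots instead of finishing.

Let $C_0\ge2$ be a sufficiently large constant, and put $\delta_j=1/((J+2)u_j)$.

**Definition.** Let $0\le j\le J$ and $-1\le i\le j$. An *$(i,j)$-explorer* is a gossip protocol that takes any subgraph $F$. It outputs a schedule $Q$ on $F$, a set of *roots* in $V(F)$, and a set of *attached* vertices, with the following properties.

- **(E1)** Every attached vertex knows a walk in $F$ to a root, of length at most $2C_0\rho_j+\sum_{a=0}^i\rho_a$. This is at most $3C_0\rho_j$.
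- **(E2)** If $v\in V(F)$ is not attached, then $Q$ connects $v$ in both directions with every vertex of $\mathrm{Ball}_F(v,\rho_i)$.
- **(E3)** The expected number of roots is at most $(i+2)\delta_j|V(F)|$. This is at most $|V(F)|/u_j$.

Properties (E1) and (E2) must hold with certainty. A root counts as attached, by the empty walk.

**Proposition 11.** Explorers exist for all such $i,j$. The $(J,J)$-explorer takes $O(2^JB^5L^5)\rho_J$ rounds and outputs a schedule of length $O(B^2L)\rho_J$.

*Proof.* We use induction on $i+j$. We first give the constructions and then bound their costs.

**Case $i=-1$.** Apply Proposition 8 with $s=w_j$, obtaining $F'$ and $U$. Let $Q$ be the concatenation of all schedules used for pruning. Then (E2) holds for the vertices outside $V(F')$.

Mark the vertices of $V(F)$ as roots with probability $\Lambda/w_j$. Run $\overline U$, so that each $v\in V(F')$ learns the marks and neighbor lists of the vertices in $U(v)$. If $U(v)$ contains a root, then $v$ attaches to it by a walk of length at most $|U|=O(\log w_j)$. This is at most $2C_0\rho_j$ by the choice of $C_0$. Otherwise $v$ becomes a root itself, which happens with negligible probability.

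The expected fraction of roots is at most $(\Lambda+1)/w_j\le\delta_j$.

**Preparation for $i\ge0$.** Run the $(i-1,j)$-explorer on $F$. Keep its roots and attached vertices, and call its schedule $Q^-$. Let $F^\circ$ be the subgraph induced by the unattached vertices. One run of $Q^-$ tells each unattached vertex which of its neighbors are attached, together with their walks.

By (E2), a run of $Q^-$ simulates $\rho_{i-1}$ LOCAL rounds on $F^\circ$: each vertex sends its full state and its random bits. A *long step* is a simulation of $\rho_i$ LOCAL rounds on $F^\circ$. It takes $\rho_i/\rho_{i-1}=O(BL)$ runs of $Q^-$.

In one long step, every unattached vertex within distance $\rho_i$ of an attached vertex learns a walk to a root through a nearest attached vertex. These vertices become attached, in accordance with (E1), but they continue to participate in $F^\circ$. Every other unattached vertex has the same $\rho_i$-ball in $F$ and in $F^\circ$.

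It remains to achieve (E2) on $F^\circ$. We may use long steps, walks of length at most $2C_0\rho_j$, and at most $\delta_jN$ new roots in expectation, where $N=|V(F^\circ)|$.

**Case $i=j$.** Call $x$ *heavy* if $|\mathrm{Ball}_{F^\circ}(x,\rho_j)|>w_j$. Mark the vertices of $V(F^\circ)$ as roots with probability $\Lambda/w_j$, and attach every vertex within distance $2\rho_j$ of a marked vertex. Apply Lemma 10 to the subgraph induced by the non-heavy vertices, obtaining a schedule $P$. This takes $O(BL)$ long steps.

Whp, the $\rho_j$-ball of every heavy vertex contains a mark. In that event, no unattached vertex has a heavy vertex in its $\rho_j$-ball. Hence whp $P$ delivers to each unattached vertex the tokens of its entire ball.

Run $P$ once to check this. Any unattached vertex for which the check fails becomes a root. Output $Q=P\overline P$. Then (E2) holds with certainty, and the expected number of new roots is at most $(\Lambda+1)N/w_j\le\delta_jN$.

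**Case $0\le i<j$.** Put
$$\ell=\rho_i,\qquad r=3C_0\rho_{j-1}\ge\ell,\qquad u=u_{j-1},\qquad p=u^{-1/3}.$$
Let $\mathcal P_1$ contain one shortest path for each pair of distinct vertices at distance at most $\ell$ in $F^\circ$. In one long step, the vertices of every such path can share information, for all paths simultaneously.

We run phases $a=1,\dots,2B+2$. Phase $a$ takes a family $\mathcal P_a$ and produces a subfamily $\mathcal P_{a+1}$. Let $F_a$ be the union of the paths in $\mathcal P_a$, and let $N_a=|V(F_a)|$.

*A phase.* Run the $(i,j-1)$-explorer on $F_a$, obtaining a schedule $Q_a$ and a root set $A_0$. A path of $\mathcal P_a$ with an end left unattached by this call is *served*: $Q_a$ connects its ends in both directions. The other paths are *live*.

Use Lemma 9 to build a forest $\Phi_0$ with roots $A_0$ and depth at most $r$ that contains the ends of all live paths. Call its trees *cells*.

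For $t=0,\dots,3B-1$, we maintain a forest $\Phi_t$ with roots $A_t$ and depth at most $(3t+1)r$ that contains the ends of all live paths. A cell *sees* a root $z\in A_t$ if some live path has one end in the cell and its other end in the $\Phi_t$-tree of $z$. Obtain $A_{t+1}$ by marking the vertices of $A_t$ with probability $p$. Then each cell acts as follows.

- If it sees a root in $A_{t+1}$, all its vertices learn a walk to such a root. The length is at most $2r+\ell+(3t+1)r\le(3t+4)r$.
- Otherwise, for each root that it sees, it selects one live path witnessing this and puts that *representative* into $\mathcal P_{a+1}$. Every live path with an end in the cell is *replaced* by the representative for the root of its other end, and stops being live. If both ends offer a replacement, either one is used.

The ends of the remaining live paths lie in cells of the first kind, so Lemma 9 builds $\Phi_{t+1}$. Each iteration uses $O(1)$ long steps and $O(1)$ floods of $\Phi_0$ and $\Phi_t$.

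The new roots of our explorer are the sets $A_{3B}$ from all phases, together with all vertices on paths of $\mathcal P_{2B+3}$.

*Number of roots.* A cell that sees $d$ roots selects $d(1-p)^d\le1/p$ representatives in expectation. Given $F_a$, the expected number of cells is at most $N_a/u$, by (E3). Therefore
$$\mathbb E N_{a+1}\le3B(\ell+1)u^{-2/3}\,\mathbb E N_a\le u^{-1/2}\,\mathbb E N_a,$$
where we used (3) and $u\ge\Lambda^{24}$. The expected number of new roots is at most
$$\sum_{a=1}^{2B+2}\frac{p^{3B}}{u}\,\mathbb E N_a+\mathbb E N_{2B+3}\le3Nu^{-B-1}=\frac{3N}{u\,u_j}\le\delta_jN.$$

*Attachment.* Follow a path of $\mathcal P_1$ through its successive representatives. The sequence ends in one of three ways:

1. at a served path;
2. at a path that is still live at the end of its phase;
3. at a path of $\mathcal P_{2B+3}$.

In the last two cases, both ends of the final path know walks of length at most $(9B+1)r$ to new roots. Pass these walks backwards through the phases, using one flood of the cells and one long step per phase.

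A replaced path has an end in the same cell as an end of its representative. So each backward step adds at most $2r+\ell\le3r$ to the length. Both ends of the original path obtain walks of length at most
$$(9B+1)r+3r(2B+2)\le16Br\le2C_0\rho_j,$$
and they become attached.

*The schedule.* Let $P_a$ flood the forests of phase $a$ in turn. Put $P=P_1\cdots P_{2B+2}$, and output
$$Q=P\,Q_1\cdots Q_{2B+2}\,\overline P.$$
If a path is replaced in phase $a$, then $P_a$ connects its ends to the corresponding ends of its representative. One end uses $\Phi_0$ and the other uses some $\Phi_t$.

If $v$ remains unattached, then every path of $\mathcal P_1$ ending at $v$ leads to a served path. The schedule $P$ takes the two original ends to the ends of that path, some $Q_a$ crosses it, and $\overline P$ leads back. This proves (E2). Note that $|P|=O(B^3r)=O(B^2\rho_j)$.

**Costs.** Let $b_{i,j}\rho_j$ be the length of the output schedule, and let $\tau_{i,j}\rho_j$ be the running time. Since $(2B+2)\rho_{j-1}\le\rho_j/10$, we have
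$$b_{-1,j}=O(L^3),\qquad b_{j,j}=O(B^2L),\qquad b_{i,j}\le\tfrac1{10}b_{i,j-1}+O(B^2)\quad(0\le i<j).$$
Hence $b_{i,j}=O(B^2L)$ uniformly for $i\ge0$. Every long step at scale $j$ therefore costs $O(B^3L^4)\rho_j$ rounds.

Apart from its recursive calls, an explorer with $i\ge0$ uses $O(B^2+BL)$ long steps and $O(B^2L)\rho_j$ further rounds. Thus $\tau_{-1,j}=O(L^3)$ and
$$\tau_{i,j}\le\tau_{i-1,j}+\tfrac1{10}\tau_{i,j-1}+O(B^5L^5),$$
where the middle term is absent if $i=j$. Putting $\tau_i=\max_j\tau_{i,j}$, we obtain
$$\tau_i\le\tfrac{10}9\big(\tau_{i-1}+O(B^5L^5)\big).$$
So $\tau_J=O(2^JB^5L^5)$. ∎

**Proof of Theorem 2.** Run the $(J,J)$-explorer on $G$. By (E3), the expected number of roots is at most $n/u_J=n^{-c}$. So with probability at least $1-n^{-c}$ there are no roots, and by (E1) no vertex is attached. By (E2), the schedule $Q$ then connects all pairs at distance at most $\rho_J$.

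Run $Q$ a total of $\lceil k/\rho_J\rceil$ times. The overall number of rounds is
$$O(2^JB^5L^5\rho_J+B^2Lk).$$
Finally, $2^J\rho_J=O(60^J\log n)$, and $60^J\le(\log n)^{6/\log B}$ because $B^J\le\log n$. ∎

The construction of $Q$ does not depend on $k$, so global rumor spreading needs no knowledge of $D$.

## 5. What remains open

A factor $O((\log\log n)^4)$ separates Theorem 1 from the lower bound. Our protocols are randomized, and we do not improve Haeupler's deterministic bound. For sufficiently large polylogarithmic $k$ and beyond, the $O(k+\mathrm{polylog}\,n)$ bound of [4] remains better than Theorem 2 by a factor of order $\log\log n$.
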